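\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,microtype,geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}

\title{A short proof of the equivariant Menger--N\"obeling theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let an arbitrary group $G$ act on a finite-dimensional compact metric space $X$.
Gutman, Levin and Meyerovitch proved that a generic continuous map
$f:X\to[0,1]^r$ induces an embedding of $X$ into $([0,1]^r)^G$ if, for each $N$,
the orbits with at most $N$ points form a set of dimension less than $\frac{rN}{2}$.
We give a short, self-contained proof. Each coordinate of $f$ is approximated by an
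injective function with few discontinuities on every orbit, and this function is
then smoothed. The same approximation yields their Takens theorem for finitely
generated groups.
\end{abstract}

\maketitle

\section{Introduction}

Which spaces fit inside a given cube? The Menger--N\"obeling theorem gives a
sufficient condition: if $X$ is a compact metric space and $\dim X<\frac r2$, then a
generic continuous map $f:X\to[0,1]^r$ is an embedding \cite[Chapter V]{HW41}. When
a group $G$ acts on $X$, one may record $f$ along whole orbits, and the question
becomes whether the equivariant map
\[
f^G:X\to([0,1]^r)^G,\qquad f^G(x)=(f(gx))_{g\in G},
\]
is an embedding.

For finite-dimensional $X$ and $G=\Z$, Jaworski \cite{J74} showed that $r=1$ suffices
in the absence of periodic points. Periodic points were later admitted by Nerurkar
\cite{N91} and Gutman \cite{G15,G16}, and actions of $\Z^k$ were considered by
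Gutman, Qiao and Szab\'o \cite{GQS18}. Gutman, Levin and Meyerovitch then removed all
assumptions on the group. The purpose of this note is to give a simpler proof of
their theorem. Write $(G,X)_N$ for the set of points whose orbit has at most $N$
elements, and put $(G,X)_\infty=X$.

\begin{theorem}[{\cite[Theorem 1.1]{GLM}}]\label{thm:main}
Let a group $G$ act by homeomorphisms on a finite-dimensional compact metric space
$X$, and let $r\in\N$. Assume that
\begin{equation}\label{eq:periodic}
\dim (G,X)_N<\frac{rN}{2}\qquad\text{for all } N\in\N .
\end{equation}
Then the maps $f$ for which $f^G$ is an embedding form a dense $G_\delta$ subset of
$C(X,[0,1]^r)$.
\end{theorem}

The bound \eqref{eq:periodic} cannot be relaxed \cite[Theorem 1.4]{GLM}. Recent work
has concentrated on infinite-dimensional spaces. Meyerovitch \cite{M26} introduced a
dynamical dimension and showed that when it is less than $\frac r2$ there is an
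almost embedding (a measure-theoretic notion), for any countable group. Shi
\cite{S26} obtained genuine embeddings under this condition for $G=\Z$, and Gutman and
Liu \cite{GL26} proved a generic embedding theorem for a class of amenable group
actions. These results do not contain Theorem~\ref{thm:main}, and we know of no
earlier proof of it other than the one in \cite{GLM}.

Our proof rests on the following auxiliary theorem, which trades continuity for
injectivity. It does not assume \eqref{eq:periodic}.

\begin{theorem}\label{thm:aux}
Let a countable group $G$ act by homeomorphisms on a finite-dimensional compact metric
space $X$. For every $f\in C(X,[0,1]^r)$ and $\epsilon>0$ there are injective functions
$\phi_1,\dots,\phi_r:X\to[0,1]$ with $\|\phi_\ell-f_\ell\|<\epsilon$ whose sets of
discontinuity points $D_1,\dots,D_r$ satisfy
\begin{equation}\label{eq:few}
\sum_{\ell=1}^r|D_\ell\cap O|\le\dim (G,X)_{|O|}\qquad\text{for every orbit } O .
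\end{equation}
\end{theorem}

Under \eqref{eq:periodic}, the sets $D_\ell$ occupy on average less than half of each
orbit. It follows that any two distinct points can be moved, by one group element, to
two continuity points of one $\phi_\ell$. This $\phi_\ell$ separates them because it
is injective, and by compactness the separation survives smoothing.

The proof in \cite{GLM} exhausts $X$ by sets adapted to finite subsets of $G$. It sorts
pairs of points by the pattern of coincidences among their translates, and splits each
class into coherent pieces. It then builds Ostrand covers \cite{O65} on each piece, in
two different ways according to whether the two orbit segments meet. None of these
steps is needed here. The functions $\phi_\ell$ are given by one formula and serve all
pairs of points at once, and the only input from dimension theory is the elementary
Lemma~\ref{lem:omit}.

Several ideas are borrowed. From \cite{GLM} we keep the reduction to countable groups
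and the explanation of the constant $\frac12$ by the fact that two majorities meet. The
functions $\phi_\ell$ can be seen as a version, at all scales simultaneously, of the
locally constant perturbations used there, which descend from the work of Kolmogorov and
Ostrand on Hilbert's 13th problem. Lemma~\ref{lem:neumann} is a special case of
B.~H.~Neumann's inequality for coverings of a group by cosets \cite{N54}.
Lemma~\ref{lem:position} is an equivariant form of the classical fact that generic maps
take values in N\"obeling's space \cite[Chapter V]{HW41}. Bounds of this type on the
visits of an orbit to boundaries go back to Kulesza \cite{K95} and Lindenstrauss
\cite{L95}; see also Szab\'o \cite{S15}.

Theorem~\ref{thm:aux} also gives the topological version of Takens' delay embedding
theorem \cite{T81} found in \cite{GLM}.

\begin{theorem}[{\cite[Theorem 1.6]{GLM}}]\label{thm:takens}
In the setting of Theorem~\ref{thm:main}, suppose that $G$ is generated by a finite set
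$S$. Let $M=\lfloor 2\dim X/r\rfloor+1$, and let $F$ consist of the identity and all
products of at most $M-1$ elements of $S$. Then $f^F:x\mapsto(f(gx))_{g\in F}$ is an
embedding for a generic $f\in C(X,[0,1]^r)$.
\end{theorem}

\textbf{Structure of the paper:} Section~\ref{sec:prelim} fixes notation and recalls
standard facts. Sections~\ref{sec:main} and~\ref{sec:takens} derive
Theorems~\ref{thm:main} and~\ref{thm:takens}, respectively, from
Theorem~\ref{thm:aux}, which is proved in Section~\ref{sec:aux}.
Section~\ref{sec:takens} is not needed for the main theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Standing notation}
Throughout, $(X,d)$ is a nonempty compact metric space, $[r]=\{1,\dots,r\}$, and
$X^\Delta=\{(x,y)\in X\times X:x\ne y\}$. Euclidean spaces carry the maximum norm, and
$\|\cdot\|$ is the supremum norm on functions. Every infinite set has cardinality
$\infty$.

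\subsection{Dimension}
We use covering dimension: $\dim A\le q$ if every finite open cover of $A$ has a finite
open refinement in which each point lies in at most $q+1$ sets. This property passes to
closed subsets. The next lemma is classical \cite[Chapter VI]{HW41}.

\begin{lemma}\label{lem:omit}
Let $A$ be a compact metric space with $\dim A\le q$, and let $p\in\R^{q+1}$. Every
continuous $\Phi:A\to\R^{q+1}$ is a uniform limit of continuous maps that omit $p$.
\end{lemma}

\begin{proof}
Cover $A$ by finitely many open sets $V_j\ni a_j$ on which $\Phi$ varies by less than
$\epsilon$, with each point in at most $q+1$ of them. If $(\rho_j)$ is a subordinate
partition of unity, then $\sum_j\rho_j\Phi(a_j)$ is $\epsilon$-close to $\Phi$. Its image
lies in finitely many affine subspaces of dimension at most $q$, so arbitrarily small
translates of it omit $p$.
\end{proof}

\subsection{Dynamical systems}
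Each set $(G,X)_N$ is closed, since having $N+1$ distinct translates is an open
condition. If $O$ is an orbit and $D\cap O$ is finite, we put
\[
\mu_O(D)=\frac{|D\cap O|}{|O|},
\]
which is $0$ when $O$ is infinite. The map $f^G$ is continuous, and it is equivariant
for the shift action $(g\xi)_h=\xi_{hg}$. Since $X$ is compact, $f^G$ is an embedding
as soon as it is injective, and the same holds for $f^F$ with $F\subseteq G$.

\subsection{Genericity}\label{subsec:generic}
The space $C(X,[0,1]^r)$ is complete in the uniform metric. A property is
\textbf{generic} if it holds on a set containing a dense $G_\delta$. For $F\subseteq G$
and compact $K\subseteq X^\Delta$, let
\[
\cG_F(K)=\{f\in C(X,[0,1]^r): f^F(x)\ne f^F(y)\text{ for all }(x,y)\in K\}.
\]
This set is open, because its complement is the projection, along the compact factor
$K$, of the closed set $\{(f,(x,y)):f^F(x)=f^F(y)\}$. Suppose that $X^\Delta$ is the
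union of compact sets $K_1,K_2,\dots$. Then $f^F$ is injective exactly for $f$ in the
$G_\delta$ set $\bigcap_k\cG_F(K_k)$. By Baire's theorem this set is dense if every
$\cG_F(K_k)$ is dense.

\section{Embedding into cubical shifts}\label{sec:main}

\subsection{Counting and smoothing}

\begin{lemma}\label{lem:neumann}
Let $x,y\in X$, and let $D\subseteq X$ meet $Gx$ and $Gy$ in finite sets. If
$\mu_{Gx}(D)+\mu_{Gy}(D)<1$, then there is $g\in G$ with $gx\notin D$ and $gy\notin D$.
\end{lemma}

\begin{proof}
Suppose instead that every pair in $\Omega=\{(gx,gy):g\in G\}$ has a coordinate in $D$.
The fibers of the projection $\Omega\to Gx$ are translates of each other, so they have a
common size $a$. Since $\mu_{Gx}(D)<1$, there is a point $x'\in Gx\setminus D$. The fiber
over $x'$ lies in $\{x'\}\times(D\cap Gy)$, so $a$ is finite. Likewise the fibers of
$\Omega\to Gy$ have a common finite size $b$. Hence
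\[
|\Omega|\le a\,|D\cap Gx|+b\,|D\cap Gy|<\infty .
\]
Dividing by $|\Omega|=a|Gx|=b|Gy|$ gives $1\le\mu_{Gx}(D)+\mu_{Gy}(D)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $f\in C(X,[0,1]^r)$, and let $\phi:X\to[0,1]^r$ be any map with $\|\phi-f\|<\epsilon$.
There is a sequence $f^{(n)}\in C(X,[0,1]^r)$ with $\|f^{(n)}-f\|<\epsilon$ such that,
also along any subsequence,
\begin{equation}\label{eq:converge}
f^{(n)}_\ell(z_n)\to\phi_\ell(z)\quad\text{whenever $z_n\to z$ and $\phi_\ell$ is
continuous at $z$.}
\end{equation}
\end{lemma}

\begin{proof}
For each $n$, cover $X$ by finitely many open balls $B(a_j,\frac1n)$, take a subordinate
partition of unity $(\rho_j)$, and put $f^{(n)}=\sum_j\rho_j\phi(a_j)$. Then $f^{(n)}(x)$
is a convex combination of values of $\phi$ on $B(x,\frac1n)$. This gives
\eqref{eq:converge}. As $f$ is uniformly continuous, it also gives
$\limsup_n\|f^{(n)}-f\|\le\|\phi-f\|<\epsilon$, and it remains to discard finitely many
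terms.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:aux}]
By Subsection~\ref{subsec:generic}, it is enough to show that $\cG_G(K)$ is dense for
every compact $K\subseteq X^\Delta$.

We may assume that $G$ is countable. Indeed, $C(X,X)$ is a separable metric space, so the
maps given by some countable subgroup $H$ are uniformly dense among those given by $G$.
Then $Hx$ is dense in $Gx$ for every $x$, so $(H,X)_N=(G,X)_N$ for all $N$. Moreover
$\cG_H(K)\subseteq\cG_G(K)$.

Suppose that the open $\epsilon$-ball around some $f$ misses $\cG_G(K)$. Take $\phi_\ell$
and $D_\ell$ from Theorem~\ref{thm:aux}, and then $f^{(n)}$ from Lemma~\ref{lem:smooth}.
For each $n$ there is $(x_n,y_n)\in K$ with
\begin{equation}\label{eq:collision}
f^{(n)}(gx_n)=f^{(n)}(gy_n)\qquad\text{for all } g\in G .
\end{equation}
Passing to a subsequence, we may assume that $(x_n,y_n)\to(x,y)\in K$.

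By \eqref{eq:few}, every orbit $O$ meets each $D_\ell$ in a finite set, and
\[
\sum_{\ell=1}^r\mu_O(D_\ell)<\frac r2 .
\]
For finite $O$ this follows from \eqref{eq:periodic}, and for infinite $O$ the sum is $0$.
Adding these inequalities for $O=Gx$ and $O=Gy$, we find $\ell$ with
$\mu_{Gx}(D_\ell)+\mu_{Gy}(D_\ell)<1$. Lemma~\ref{lem:neumann} provides $g\in G$ such that
$\phi_\ell$ is continuous at both $gx$ and $gy$. Now \eqref{eq:converge} and
\eqref{eq:collision} give $\phi_\ell(gx)=\phi_\ell(gy)$. Since $\phi_\ell$ is injective,
$x=y$, which contradicts $(x,y)\in K$.
\end{proof}

\section{The Takens theorem for finitely generated groups}\label{sec:takens}

Here Lemma~\ref{lem:neumann} is replaced by a pigeonhole argument taken from
\cite[Lemma 5.11]{GLM}. The first paragraph of the proof is \cite[Lemma 4.1]{GLM}.

\begin{proof}[Proof of Theorem~\ref{thm:takens}, assuming Theorem~\ref{thm:aux}]
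We first check that $|Fx|<M$ implies $Fx=Gx$. Let $F_j$ be the set of products of at most
$j$ elements of $S$. If $|Fx|<M$, two consecutive sets among
$F_0x\subseteq\dots\subseteq F_{M-1}x$ coincide, say $F_jx=F_{j+1}x$. Each $s\in S$ then
maps the finite set $F_jx$ into itself, hence onto itself. So $F_jx$ is $G$-invariant and
equals $Gx$.

For $k\in\N$, let $K_k$ be the set of pairs $(x,y)$ with $d(x,y)\ge\frac1k$ such that none
of the numbers $d(gx,hx)$ and $d(gy,hy)$, for $g,h\in F$, lies in $(0,\frac1k)$. These sets
are compact and their union is $X^\Delta$. Suppose that some $\cG_F(K_k)$ is not dense. As
in Section~\ref{sec:main}, we obtain $\phi_\ell$, $D_\ell$, $f^{(n)}$ and
$(x_n,y_n)\to(x,y)$ in $K_k$, with \eqref{eq:collision} now holding for $g\in F$. By
symmetry assume $|Fx|\ge|Fy|$. For every $z\in X$,
\begin{equation}\label{eq:half}
\sum_{\ell=1}^r|D_\ell\cap Fz|<\frac r2|Fz| .
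\end{equation}
This follows from \eqref{eq:few}, using \eqref{eq:periodic} if $Fz=Gz$, and
$\dim X<\frac{rM}2$ if $|Fz|\ge M$.

Choose $E\subseteq F$ so that $g\mapsto gx$ is a bijection from $E$ to $Fx$, and set
\[
P=\{(g,\ell)\in E\times[r]:gx\notin D_\ell\},\qquad
Q=\{(z,\ell)\in Fy\times[r]:z\in D_\ell\}.
\]
Then $|P|>|Q|$ by \eqref{eq:half}. If $(g,\ell)\in P$ then $(gy,\ell)\in Q$, since otherwise
\eqref{eq:converge} and \eqref{eq:collision} would give $\phi_\ell(gx)=\phi_\ell(gy)$. Hence
there are $(g,\ell),(h,\ell)\in P$ with $g\ne h$ and $gy=hy$. The definition of $K_k$ forces
$gy_n=hy_n$ for large $n$, and then $f^{(n)}(gx_n)=f^{(n)}(hx_n)$ by \eqref{eq:collision}. In
the limit $\phi_\ell(gx)=\phi_\ell(hx)$. Thus $gx=hx$, contrary to the choice of $E$.
\end{proof}

\section{The auxiliary theorem}\label{sec:aux}

In this section $G$ is countable and $\dim X<\infty$. We put countably many continuous
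functions in general position along orbits, and then read off from them the digits of the
functions $\phi_\ell$.

\subsection{General position along orbits}

\begin{lemma}\label{lem:position}
Let $I$ be a countable discrete set, and let $v:X\times I\to\R$ be continuous. There is a
continuous $u:X\times I\to\R$ with $\|u-v\|<\frac12$ which, for every orbit $O$, takes an
integer value at no more than $\dim(G,X)_{|O|}$ points of $O\times I$.
\end{lemma}

\begin{proof}
We work in the complete metric space of continuous functions $u$ with $\|u-v\|<\infty$. Fix a
countable base of $X$, and consider the following data:
\begin{itemize}
\item $N\in\N\cup\{\infty\}$ with $(G,X)_N\neq\emptyset$; write $q=\dim(G,X)_N$;
\item pairs $(g_0,i_0),\dots,(g_q,i_q)\in G\times I$ and a point $p\in\Z^{q+1}$;
\item a set $A=\overline U\cap(G,X)_N$, with $U$ in the base, such that the compact sets
$g_jA\times\{i_j\}$, $0\le j\le q$, are pairwise disjoint.
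\end{itemize}
Given such data, the functions $u$ for which the map
\[
\Phi_u:A\to\R^{q+1},\qquad \Phi_u(x)=\big(u(g_jx,i_j)\big)_{j=0}^q,
\]
omits $p$ form an open set, since $A$ is compact. This set is also dense. Indeed, given $u$ and
$\eta>0$, Lemma~\ref{lem:omit} yields a continuous $h:A\to\R^{q+1}$ with $\|h\|\le\eta$ such that
$\Phi_u+h$ omits $p$. By disjointness and Tietze's theorem, the formula $w(g_jx,i_j)=h_j(x)$,
$x\in A$, extends to a continuous $w:X\times I\to[-\eta,\eta]$, and $\Phi_{u+w}=\Phi_u+h$.

There are countably many choices of data, so by Baire's theorem some $u$ with $\|u-v\|<\frac12$
lies in all these sets. Let $O=Gx$, $N=|O|$ and $q=\dim(G,X)_N$. Suppose that $u$ took integer
values $p_0,\dots,p_q$ at distinct points $(g_jx,i_j)$, $0\le j\le q$. A small enough basic
neighborhood $U$ of $x$ would then give data as above with $x\in A$ and $\Phi_u(x)=p$, contrary to
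the choice of $u$.
\end{proof}

\subsection{The injective approximation}

\begin{proof}[Proof of Theorem~\ref{thm:aux}]
Fix an integer $m>2/\epsilon$ and a dense sequence $w_1,w_2,\dots$ in $C(X,\R)$. Apply
Lemma~\ref{lem:position} with $I=[r]\times\{0,1,2,\dots\}$ to the functions
\[
v_{\ell,0}=(m-1)f_\ell+\tfrac12,\qquad v_{\ell,k}=w_k\quad(k\ge1),
\]
where $v_i$ stands for $v(\cdot,i)$. With the resulting functions $u_{\ell,k}$, define
\[
\phi_\ell=\frac1m\Big(\lfloor u_{\ell,0}\rfloor
+\sum_{k=1}^\infty3^{-k}\,\mathbf 1_{\{u_{\ell,k}>0\}}\Big).
\]

\emph{Approximation.} We have $(m-1)f_\ell<u_{\ell,0}<(m-1)f_\ell+1$, so $0<u_{\ell,0}<m$ and
$|u_{\ell,0}-mf_\ell|<1$. The series takes values in $[0,\frac12]$. Hence $\phi_\ell$ maps into
$[0,1]$, and $\|\phi_\ell-f_\ell\|\le\frac2m<\epsilon$.

\emph{Injectivity.} The series is the fractional part of $m\phi_\ell$, and its value determines its
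ternary digits, as these are all $0$ or $1$. If $x\ne y$, then some $k\ge1$ has $w_k(x)>\frac12$ and
$w_k(y)<-\frac12$. So $u_{\ell,k}(x)>0>u_{\ell,k}(y)$, the $k$th digits differ, and
$\phi_\ell(x)\ne\phi_\ell(y)$.

\emph{Discontinuities.} If none of the numbers $u_{\ell,k}(z)$, $k\ge0$, is an integer, then each
term in the definition of $\phi_\ell$ is constant near $z$. The series converges uniformly, so
$\phi_\ell$ is continuous at $z$. Thus for every pair $(z,\ell)$ with $z\in D_\ell\cap O$, the
function $u$ takes an integer value at some point $(z,(\ell,k))$ of $O\times I$. Distinct pairs give
distinct points, and \eqref{eq:few} follows from Lemma~\ref{lem:position}.
\end{proof}

\begin{remark}
The proof of Lemma~\ref{lem:position} works for any countable family of finite-dimensional closed sets
in place of the sets $(G,X)_N$. It then bounds the number of integer values on $O\times I$ by the
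dimension of any member of the family that meets $O$. For infinite orbits, the proof of
Theorem~\ref{thm:main} uses only that this number is finite. So Theorem~\ref{thm:main} remains true if
the compact space $X$ is merely a countable union of finite-dimensional closed sets.
\end{remark}

\end{document}
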